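# Undamped Lines and Intrinsic Widths of Collective Modes in a Trapped Normal Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the monopole, spin-dipole and quadrupole strength of a normal Fermi gas in a spherical harmonic trap. We work at zero temperature, in the large-$N$ limit of the self-consistent random-phase approximation. For weak coupling, all three resonances have widths of first order in the scattering length, which we obtain in closed form. The sum-rule frequencies, which have been regarded as exact to this order, are therefore only centroids. The main spin-dipole line carries between 63% and 94% of the strength, and its shift exceeds the sum-rule value by between 4.7% and 14.3%. For stronger coupling, we prove that undamped lines carry at least half of the monopole strength throughout the stable range, and more than 95% for repulsion. They also carry more than 30% of the spin-dipole strength, in a range that includes couplings where this mode has been described as Landau damped. Finally, an infinitesimal interaction is shown to multiply the static quadrupole polarizability by $8/5$.

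PACS numbers: 03.75.Ss, 05.30.Fk, 67.85.Lm

## I. Introduction

Since quantum degeneracy was reached in trapped Fermi gases [1], shape oscillations have been among the most precise probes of their interactions [2]. When collisions are rare, these oscillations are governed by the mean field. The mean field shifts the collective frequencies, but it also spreads the particle-hole energies into bands, into which a collective mode may decay.

Vichi and Stringari [3] calculated the frequencies from sum rules and stated that the results are exact to first order in the scattering length $a$. Bruun [4] solved the self-consistent random-phase approximation (RPA) numerically for about $10^4$ atoms. He found that sum rules work well for weak coupling. For stronger attraction he found a sharp monopole mode, a split and Landau damped spin-dipole mode, and a low-frequency quadrupole response, which he expected to affect the quadrupole compressibility. Capuzzi and Hernández [5] observed fragmented RPA spectra for weak repulsion. Later studies used scaling approximations [6], other sum rules [7], or numerically solved moment hierarchies [8]. In stellar dynamics, there are rigorous criteria for the existence of undamped modes of the Vlasov equation [9]. To our knowledge, none of these works gives the weak-coupling widths or proves how much of the strength escapes Landau damping.

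In this paper we address both questions. We first show that the width and the shift of each resonance are of the same order in $a$, so that fragmentation survives as $a\to0$. We then bound the undamped monopole and spin-dipole strength at finite coupling, in a range containing all the couplings of Ref. [4]. Lastly we calculate the effect of the low-frequency quadrupole response on the polarizability. All decimals below are evaluations of explicit formulas.

## II. Formalism

We consider two equally populated hyperfine states at $T=0$, with a contact interaction $g=4\pi a$ between unlike atoms. We set $\hbar=m=\omega_T=1$, where $\omega_T$ is the trap frequency, and neglect pairing, as in Ref. [4]. For large $N$ at fixed $k_Fa$, the Hartree-Fock state is replaced by the Thomas-Fermi profile, and the RPA by the linearized Landau-Vlasov equation [10]. This standard limit is the model to which our results refer.

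Let $k_F$ be the Fermi momentum at the center of the cloud, and measure momenta and lengths in units of $k_F$. The local Fermi momentum $p\in[0,1]$ is related to $\rho=r^2$ by

$$\rho=1-p^2+\tfrac23F_0(1-p^3),\qquad F_0=2k_Fa/\pi .\tag{1}$$

We write

$$F=F_0p,\qquad h=\frac1{1+F},\qquad \phi=1-h .$$

The total force on an atom is $-h\mathbf r$. Collapse occurs at $F_0=-1$ and the Stoner instability at $F_0=1$, so we assume $0<|F_0|<1$. An equivalent form of Eq. (1) is

$$3F_0^2\rho=(1+F)^2(1-2F)-(1+F_0)^2(1-2F_0).\tag{2}$$

The Fermi surface $|\mathbf p|=p(r)$ carries the invariant measure $p\,d^3r\,d\hat{\mathbf p}/4\pi$. Let $D=-D^\dagger$ be the time derivative along the equilibrium orbits, and let $P$ be the average over $\hat{\mathbf p}$. A deformation $\nu$ of the Fermi surface obeys

$$\partial_t\nu+DM\nu=0,\qquad M=1+sFP,$$

with $s=1$ for density modes and $s=-1$ for spin modes. Since $P$ annihilates functions odd in $\mathbf p$, the squared frequencies form the spectrum of

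$$A=D^\dagger MD\tag{3}$$

on odd functions. This self-adjoint operator is the analog of the Antonov operator [9]. The single-particle spectrum is that of $A_0=D^\dagger D$.

We need three properties of the orbits. Let $\ell>0$ be the angular momentum and $\eta=\mathbf r\cdot\mathbf p$. Then $\eta^2=\rho p^2-\ell^2$, and Eq. (1) gives

$$\dot\eta=hZ,\qquad \dot Z=-(4+\phi)\eta,\qquad Z=(1+F)p^2-\rho=2p^2+\tfrac53F_0p^3-1-\tfrac23F_0 .\tag{4}$$

The function $Z$ has a single zero $p_c$ in $(0,1)$, which is the circular orbit, and $Z'(p_c)>0$. We put $h_c=h(p_c)$. Evaluating $Z$ shows that $p_c<3/4$ always, that $p_c<1/\sqrt2$ for $F_0<0$, and that $p_c<0.689$ for $F_0\le-0.42$.

The radial and azimuthal frequencies $\Omega_r(\ell)$ and $\Omega_\varphi(\ell)$ satisfy the following.

- **(a)** $\Omega_r>2$ for $F_0<0$, and $\sqrt2<\Omega_r<2$ for $F_0>0$.
- **(b)** $2\Omega_\varphi-\Omega_r$ is nonzero and has the sign of $-F_0$.
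- **(c)** $F_0(\Omega_\varphi-\sqrt{h_c})\ge0$ for $F_0\ge-1/2$.

To prove (a), suppose that $\ddot v=-\Lambda v$, where $v$ vanishes at the turning points and is positive on the outgoing half of the orbit. Multiplying by $\sin\Omega_rt$ and integrating over that half shows that $\Omega_r^2$ is a weighted mean of $\Lambda$.

For $v=\eta$ one finds $\Lambda=4h+F_0h^3\rho/p$, which exceeds 2 when $F_0>0$. For $v=(2+F)\eta$, differentiation using $dp/d\rho=-h/2p$ gives

$$\Lambda=4-\frac{F(5+4F)}{(1+F)(2+F)}-\frac{F_0h^3(1+2F)}{2+F}\,\frac{\ell^2}{p^3}.$$

Thus $\Lambda<4$ for $F>0$ and $\Lambda>4$ for $-\frac12\le F<0$. For $f=-F>\frac12$ we use $\ell^2\le\rho p^2$ and, from Eq. (2), $3F_0^2\rho h^2\le1+2f$. Then

$$(2-f)\Lambda\ge h\Big[8-7f-\frac{4f^2-1}{3f}\Big]=\frac{1+25f}{3f}>\frac{25}3,$$

so $\Lambda>4$ again.

Property (b) is a classical type of estimate [11]. With $\xi=1/\rho$, the angle swept in one radial period is

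$$\int_{\xi_-}^{\xi_+}\frac{\ell\,d\xi}{\sqrt{\xi p^2-\ell^2\xi^2}} .$$

The radicand equals $\ell^2(\xi-\xi_-)(\xi_+-\xi)$ plus the difference between $\xi p^2$ and its chord. Since $dp^2/d\rho=-h$, the function $\xi p^2$ of $\xi$ is strictly convex for $F_0<0$ and strictly concave for $F_0>0$. The angle is therefore larger than $\pi$ in the first case and smaller in the second.

For (c), write the position in the orbital plane as a complex number $\zeta$, and let $\psi=\dot\zeta+i\Omega\zeta$ with any $\Omega>0$. Since $\mathrm{Im}(\psi/\zeta)>0$, both $\psi$ and $\zeta$ wind at the mean rate $\Omega_\varphi$. Denoting time averages by a bar, we obtain from $\ddot\zeta=-h\zeta$

$$\Omega_\varphi-\Omega=\overline{(h-\Omega^2)\frac{\ell+\Omega\rho}{|\psi|^2}}
=\frac1{2\Omega}\,\overline{(h-\Omega^2)\Big(1+\frac{\Omega^2\rho-p^2}{|\psi|^2}\Big)},\tag{5}$$

where $|\psi|^2=p^2+\Omega^2\rho+2\Omega\ell$. The first form shows that $\Omega_\varphi^2\le\max h$.

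Now take $\Omega^2=h_c$. The product $(h-h_c)(h_c\rho-p^2)$ has the sign of $F_0$. Furthermore,

$$Z-Z'(p_c)(p-p_c)=(p-p_c)^2\big[2+\tfrac53F_0(p+2p_c)\big]\ge0$$

for $F_0\ge-\frac12$, by the bounds on $p_c$. Since $\overline{hZ}=\overline{\dot\eta}=0$, it follows that $\overline{h(p-p_c)}\le0$. Hence $\bar h-h_c=-F_0h_c\,\overline{h(p-p_c)}$ also has the sign of $F_0$, which proves (c).

For multipolarity $L$, action-angle variables decompose $\nu$ into components on which $D$ acts as $i(n\Omega_r+m\Omega_\varphi)$, with integer $n$ and $m=-L,-L+2,\dots,L$ [10]. These frequencies form the particle-hole bands. For $L=0$, only $n\neq0$ occurs among odd functions.

The operators $A$ and $A_0$ have the same essential spectrum. Their resolvents differ by a bounded operator times $PD(A_0+1)^{-1}$, so it suffices to show that $P(1+D^\dagger D)^{-1/2}$ is compact, a form of velocity averaging [12]. The frequencies grow uniformly with $|n|$, so we may consider a single component. Its elements are functions of $\ell$ times a fixed bounded factor.

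Let $\chi$ be the angle between $\mathbf r$ and $\mathbf p$. The directions with $|\cos\chi|<\delta$ contribute at most $\sqrt\delta$ to the norm of $P$. On the other directions, the change of variable $\ell=rp\sin\chi$ gives a kernel bounded by a constant times $\ell/(r^2p^2|\cos\chi|)$. Its squared Hilbert-Schmidt norm is at most a constant times $\ln(1/\delta)\int dr/p$, which is finite. This proves compactness.

Outside the closed bands, the spectrum of $A$ thus consists of isolated eigenvalues. We call them *undamped lines*.

## III. Observables and Sum Rules

We excite the monopole and quadrupole modes with $G=\rho/2$ and $G=r_1r_2$, and the spin-dipole mode with $G=z$ and $s=-1$. With $u=DG$, the response function is proportional to $\langle u,(A-\omega^2)^{-1}u\rangle$. The normalized spectral measure $\mu$ of $A$ in the state $u$ is therefore the distribution of the $f$-sum rule over $\omega^2$. By "strength" we always mean weight in $\mu$. The usual moments [13] obey $m_{2j+1}/m_1=\int\omega^{2j}d\mu$.

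The key observation is that $Au$ is explicit at every coupling. For the three probes, $MDu$ equals $Z$, $2p_1p_2-2r_1r_2$ and $-\gamma z$, where $\gamma=(1-F)/(1+F)$. Applying $-D$ gives

$$Au=(4+\phi)u,\qquad Au=(4-2\phi)u,\qquad Au=D(\gamma z)\tag{6}$$

for the monopole, quadrupole and spin-dipole, respectively.

Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ be the normalized averages over $0<p<1$ with the weights $p^2\rho^{3/2}$ and $p^4\rho^{3/2}(1+F)$. The second weight is that of $u^2$ for the monopole and the quadrupole. Hence

$$\begin{aligned}
\text{monopole:}&\quad m_3/m_1=\langle4+\phi\rangle_2,& m_5/m_1&=\langle(4+\phi)^2\rangle_2,\\
\text{quadrupole:}&\quad m_3/m_1=\langle4-2\phi\rangle_2,& m_5/m_1&=\langle(4-2\phi)^2\rangle_2 .
\end{aligned}\tag{7}$$

The third moments are the known ones [3]. The fifth moments give access to the widths.

The static response has the variational form

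$$\langle u,A^{-1}u\rangle=\sup_{\nu\in\mathrm{ran}\,D}\big[2\langle G,\nu\rangle-\langle\nu,M\nu\rangle\big]\le\langle G,M^{-1}G\rangle .\tag{8}$$

For the spin-dipole, integration by parts gives $\|u\|^2=\int p\,h z^2d^3r$. Therefore

$$m_3/m_1=\langle\gamma\rangle_1,\qquad m_{-1}/m_1\le\langle1/\gamma\rangle_1 .\tag{9}$$

A superscript $0$ will denote averages with $F_0=0$ in the weight. Elementary integrals give

$$\langle p\rangle_1^0=\frac{64}{35\pi},\qquad\langle p^2\rangle_1^0=\frac38,\qquad\langle p\rangle_2^0=\frac{2048}{945\pi},\qquad\langle p^2\rangle_2^0=\frac12 .$$

## IV. Results

We begin with weak coupling. Let $k=2$ for the monopole and quadrupole and $k=1$ for the spin-dipole. Define $X=(k^2-\omega^2)/2kF_0$, so that $\omega\simeq k-F_0X$.

**Weak coupling.** *As $F_0\to0$ from either side, the strength in $|\omega^2-k^2|<\frac12$ tends to one. Its distribution in $X$ has the following limiting properties, where $C=0.9159655942\ldots$ is Catalan's constant.*

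| | Monopole | Quadrupole | Spin-dipole |
|---|---|---|---|
| Bands lie in | $[\frac4{3\pi},\frac3{4\sqrt2}]$ | $[\frac1{2\sqrt2},\frac1{\sqrt2}]$ | $[\frac1{4\sqrt2},\frac1{2\sqrt2}]$ |
| $\langle X\rangle$ | $-\frac{512}{945\pi}$ | $\frac{1024}{945\pi}$ | $\frac{64}{35\pi}$ |
| $\langle X^2\rangle$ | $\frac{1403-450C}{3375\pi^2}$ | $\frac{17801+23850C}{33750\pi^2}$ | $\frac{77+18C}{27\pi^2}$ |
| Standard deviation $\sigma$ | $0.00171$ | $0.00736$ | $0.1097$ |
| Undamped strength | $>0.9999$ | $>0.57$ | $>0.81$ |

*One monopole line, with $-0.17250<X<-0.17245$, carries more than $0.9996$ of the strength. One spin-dipole line, with $0.609<X<0.666$, carries between $0.63$ and $0.94$.*

We derive the bands first. An orbit of the ideal gas is $\zeta=\alpha e^{it}+\beta e^{-it}$, with $\alpha^2+\beta^2=\frac12$ and $\tau=\beta/\alpha\in[0,1]$. On it $p^2=\frac12(1-e\cos\theta)$, where $e=4\alpha\beta$ and $\theta=2t$. The variable $x=e^2=1-4\ell^2$ is uniformly distributed on $[0,1]$.

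Put $f_j=\overline{p\cos j\theta}$. Expanding the square root and comparing Taylor coefficients gives

$$\begin{aligned}
\sqrt2f_0&=y={}_2F_1(-\tfrac14,\tfrac14;1;x),\\
\sqrt2f_1&=-e\,y_1,& y_1&=\tfrac13[y+4(1-x)y'],\\
\sqrt2(f_0-f_2)&=y_2,& y_2&=\tfrac{16}{15}[y+(1-x)y'],\qquad (xy_2)'=y .
\end{aligned}\tag{10}$$

The series for $1-y$ and $y_1$ have nonnegative coefficients.

Write $\Omega_\varphi=1-F_0w_++o(F_0)$ and $\Omega_r-\Omega_\varphi=1-F_0w_-+o(F_0)$. These expansions are uniform in $\ell/\ell_{\max}$. To see this, let $p^2$ vary as a cosine of an angle $\theta$ between its turning values. Equation (1) then gives

$$dt=\tfrac12(1+F)\big(1+\tfrac23F_0\Delta\big)^{-1/2}d\theta ,$$

where $\Delta\in[0,\frac{15}8]$ is a second divided difference of the $5/2$ power. This settles $\Omega_r$, and Eq. (5) with $\Omega=1$ settles $\Omega_\varphi$.

The two leading Fourier components of $\ddot\zeta+\zeta=\phi\zeta$ give

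$$w_\pm=\tfrac12(f_0+\tau^{\pm1}f_1).$$

Since $f_1\le0$ and $f_0\le1/\sqrt2$, we have $w_-\le w_+\le1/(2\sqrt2)$. Expanding $p=\alpha|1-\tau e^{i\theta}|$ in $\tau$ gives

$$w_-=\frac\alpha2\sum_{j\ge0}\binom{1/2}{j}^2\frac{4j+1}{2j+2}\,\tau^{2j}\ge\frac{1+5\tau^2/8}{4\sqrt2\,\sqrt{1+\tau^2}}\ge\frac1{4\sqrt2}.$$

Also, $w_++w_-=(y-y_1)/\sqrt2$ decreases from $3/(4\sqrt2)$ at $x=0$ to $4/(3\pi)$ at $x=1$. The bands are $w_++w_-$ for the monopole, $w_\pm$ for the dipole, and $2w_\pm$ and $w_++w_-$ for the quadrupole. This proves the first row of the table.

Next we calculate the moments. Let $\Pi$ and $\Pi'$ be the spectral projections of $A_0$ and $A$ onto $|\omega^2-k^2|<\frac12$. In any bounded range, the bands lie within $O(F_0)$ of the integers. Moreover $|A-A_0|\le|F_0|A_0$ in the sense of quadratic forms, so a contour integral gives

$$\|(1+A_0)^{1/2}(\Pi'-\Pi)\|=O(F_0).\tag{11}$$

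By Eq. (6), the vector $b=(k^2-A)u/2kF_0$ stays bounded. It tends to $-pu/4$, $pu/2$ and $D(pz)$ for the monopole, quadrupole and spin-dipole. Thus $(1-\Pi')u=O(F_0)$, and

$$\langle X\rangle=\frac{\langle u,b\rangle}{\|u\|^2}+O(F_0),\qquad \langle X^2\rangle=\frac{\|\Pi b\|^2}{\|u\|^2}+O(F_0).$$

The means follow from Eqs. (7) and (9). In the limit, $\Pi$ selects the $k$th time harmonic on each orbit, and the three cases are as follows.

- For the monopole, $u\propto e\sin\theta$, and its harmonic is multiplied by $f_0-f_2$.
- For the quadrupole, the traceless part of $D(r_ir_j)$ has $\sin\theta$ and $\cos\theta$ terms with squared norms $\frac12+\frac x6$ and $\frac12(1-x)$. They are multiplied by $f_0-f_2$ and $f_0+f_2$.
- For the spin-dipole, the amplitudes $(\alpha,\beta)$ become $(\alpha f_0+\beta f_1,\ \beta f_0+\alpha f_1)$.

With all integrals over $0<x<1$, we obtain

$$\begin{aligned}
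\langle X^2\rangle_M&=\tfrac1{16}\int xy_2^2,\\
\langle X^2\rangle_Q&=\tfrac3{20}\int\big[(\tfrac12+\tfrac x6)y_2^2+\tfrac12(1-x)(2y-y_2)^2\big],\\
\langle X^2\rangle_{SD}&=\tfrac12\int\big(y^2-2xyy_1+xy_1^2\big).
\end{aligned}$$

Let $I_j=\int x^jy^2$. The hypergeometric equation is $(1-x)(xy')'=-y/16$. Integration by parts gives

$$\int x(1-x)yy'=I_1-\tfrac12I_0,\quad \int x(1-x)^2y'^2=\frac{31I_1-15I_0}{16},\quad \int(1-x)yy_2=\tfrac12\int y_2^2 .$$

Using Eq. (10), we find

$$\langle X^2\rangle_M=\frac{79I_1-31I_0}{225},\quad
\langle X^2\rangle_Q=\frac3{10}(I_0-I_1)-\frac45\langle X^2\rangle_M,\quad
\langle X^2\rangle_{SD}=\frac{I_0+5I_1}9 .$$

To evaluate $I_0$ and $I_1$, put $v=xy'$. The differential equation implies

$$\begin{aligned}
\tfrac{15}{16}(4x-1)y^2&=\big[\tfrac1{16}x(31x-15)y^2+2x(1-x)yv+(1-x)^2v^2\big]',\\
(y-4v)^2-6y^2&=-\big[5xy^2+16(1-x)v^2\big]' .
\end{aligned}$$

Here $y(1)^2=8/\pi^2$, and $y-4v$ is the Legendre function $P_{-1/4}(1-2x)$. We use the tabulated integral [14]

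$$\int_{-1}^1P_\lambda^2=\frac{\pi^2-2\sin^2(\pi\lambda)\,\Psi'(\lambda+1)}{\pi^2(\lambda+\frac12)},$$

where $\Psi$ is the digamma function and $\Psi'(\frac34)=\pi^2-8C$. It gives $\int(y-4v)^2=16C/\pi^2$. Integrating the two identities yields

$$I_0=\frac{8C+20}{3\pi^2},\qquad I_1=\frac{10C+57}{15\pi^2},$$

and hence the second moments in the table.

In each case the mean lies outside the bands, at distances $d=0.5969$, $0.00863$ and $0.2285$ for the monopole, quadrupole and spin-dipole. By Cantelli's inequality, the strength on the same side of the band edge as the mean is at least $d^2/(d^2+\sigma^2)$. This proves the last row.

To isolate the main lines, we bound $X$ on the orthogonal complement of $u$. Let $v$ be a unit vector in $\mathrm{ran}\,\Pi'$ orthogonal to $u$, and put $\nu=D\Pi v/k$. By Eq. (11), $\|\nu\|\to1$, $\langle\nu,Du\rangle\to0$, and

$$\langle v,Xv\rangle=\langle\Pi v,w\,\Pi v\rangle-\tfrac12sk\langle\nu,pP\nu\rangle+o(1),\tag{12}$$

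where $w$ denotes multiplication by the band functions. The cutoff estimate of Sec. II is uniform in small $F_0$. The truncated kernels converge in Hilbert-Schmidt norm once $\ell$ and $r$ are scaled by their maxima. We may therefore evaluate $P$ in Eq. (12) for the ideal gas, with an error $o(1)$ in norm.

The ideal Fermi surface is the sphere $S^5$. Functions of position with multipolarity $L$ have the orthonormal basis $Y_j=r^LY_{LM}R_j(\rho)$. Here $R_j$ are the orthogonal polynomials for the weight $\rho^{L+1/2}(1-\rho)^{1/2}$, and $Y_j$ is a spherical harmonic of degree $L+2j$ on $S^5$.

Both $P$ and the flow preserve the degree, so $Pe^{tD}Y_j$ is a multiple of $Y_j$. Evaluation at $r=1$ shows that the multiplier is $\cos^Lt\,R_j(\cos^2t)/R_j(1)$, a special Raynal-Revai coefficient [15]. Let $c_j$ be its Fourier coefficient at $e^{ikt}$. The projections of the $Y_j$ onto the frequencies $\pm k$ are then mutually orthogonal, with squared norms $2c_j$.

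The $c_j$ follow from the Chebyshev polynomials $U_j$ of the second kind.

- For $L=0$ the multiplier is $U_j(\cos2t)/(j+1)$. Hence $c_j=1/(j+1)$ for odd $j$, and $c_j=0$ for even $j$.
- For $L=1$, orthogonality gives $c^3R_j(c^2)\propto(j+1)U_{2j+3}(c)+(j+2)U_{2j+1}(c)$. Using $U_{2j+1}(\cos t)=2\cos t\,U_j(\cos2t)$, we get $c_j=1/(2j+2)$ for even $j$ and $c_j=1/(2j+4)$ for odd $j$.

Orthogonality to $Du$ removes $j=1$ for the monopole and $j=0$ for the dipole. Thus $\|P\nu\|^2$ is at most $\frac12$ and $\frac13$, respectively. On the complement of $u$, Eq. (12) now gives, up to $o(1)$,

$$X\ge\frac4{3\pi}-\frac12\quad\text{(monopole)},\qquad \frac1{4\sqrt2}\le X\le\frac1{2\sqrt2}+\frac16\quad\text{(spin-dipole)}.$$

We finish with an argument of the Temple-Kato type [16]. Normalize $u$, and let $B$ be the compression of $X-\langle X\rangle$ to $u^\perp$. Suppose that $-d_2\le B\le-d_1<0$. Then exactly one eigenvalue $\langle X\rangle+\delta$ lies above $\langle X\rangle-d_1$. With $b'=(X-\langle X\rangle)u$, this eigenvalue and its strength $W_1$ satisfy

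$$\delta=\langle b',(\delta-B)^{-1}b'\rangle,\qquad W_1^{-1}-1=\|(\delta-B)^{-1}b'\|^2 .$$

Consequently,

$$\delta(\delta+d_1)\le\sigma^2\le\delta(\delta+d_2),\qquad \frac{\delta}{\delta+d_2}\le\frac1{W_1}-1\le\frac{\delta}{\delta+d_1}.$$

For the spin-dipole, $\sigma^2=0.012039$, $d_1=0.06183$ and $d_2=0.40528$. This gives $0.0277<\delta<0.0831$ and $0.63<W_1<0.94$. For the monopole we apply the argument to $-X$, with $\sigma^2=2.925\times10^{-6}$ and $d_1=0.09687$. This gives $\delta<3.1\times10^{-5}$ and $W_1>0.9996$, and completes the derivation.

The main spin-dipole line is thus at

$$\omega=\omega_T\big[1-\kappa_{SD}\,k_Fa+o(k_Fa)\big],\qquad 0.388<\kappa_{SD}<0.424 .\tag{13}$$

The sum rule [3] gives $128/(35\pi^2)=0.3705$, which is outside this interval. For the monopole, in contrast, the sum-rule shift is accurate to two parts in $10^4$. This explains the agreement found in Ref. [4], where the weak-coupling comparison is displayed for that mode.

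The failure of the sum rule is not caused by the RPA or by the large-$N$ limit. For closed shells, every state one quantum above the ground state is a particle-hole state. First-order degenerate perturbation theory for the many-body problem then gives matrices $w-K$ and $w+K$ in the density and spin channels, where $w$ is the diagonal matrix of Hartree shifts and $K$ couples the two species. The center-of-mass mode is unshifted, so $Ku=wu$. Hence $u$ is an eigenvector of $w+K$ only if all its components have the same $w$. For $N=8$, the levels $1p$, $1d$ and $2s$ are shifted by $\frac74$, $\frac98$ and $\frac{21}{16}$ times $g(2\pi)^{-3/2}$ in oscillator units. The two transitions out of $1p$ therefore have different $w$.

We now turn to stronger coupling, and let $W$ be the total strength of the undamped lines. The strongest coupling of Ref. [4], where $k_F$ is defined through the chemical potential, corresponds to $|F_0|(1+\frac23F_0)^{1/2}=1.2/\pi$. This gives $F_0\simeq-0.46$.

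**Monopole.** *For all $0<|F_0|<1$,*

$$W\ge\frac{\langle\phi\rangle_2^2}{\langle\phi^2\rangle_2}\ge\frac12 .\tag{14}$$

*Moreover, $W>0.95$ for $0<F_0<1$, and $W>0.85$ for $-\frac12\le F_0<0$.*

Let $t=\langle\phi^2\rangle_2/\langle\phi\rangle_2$. By (a), there is no band below $\omega^2=4$ for attraction, and none in $4<\omega^2<8$ for repulsion, where $0<t<\frac12$. In both cases the open interval between $4$ and $4+2t$ is free of bands. The function $1-(\omega^2-4-t)^2/t^2$ is at most one, and is positive only on this interval. Integrating it with Eq. (7) gives the first inequality in Eq. (14).

For the numerical bounds, write $\rho^{3/2}\propto(1-p^2)^{3/2}J$, where

$$J=(1+\kappa q)^{3/2},\qquad \kappa=\frac{2F_0}{3+2F_0},\qquad \frac{p^2}2\le q=\frac{p^2}{1+p}\le\frac p2 .$$

For $0<F_0<1$ we have $\kappa q\le F/3$. For $-\frac12\le F_0<0$ we have $2F_0^2\le|\kappa|\le\frac12$. It follows that

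$$1\le J\le1+F\quad(F_0>0),\qquad 1-\tfrac38p\le J\le1-F^2\quad(-\tfrac12\le F_0<0).\tag{15}$$

The quantity $1-\langle\phi\rangle_2^2/\langle\phi^2\rangle_2$ is the minimum over $t$ of $\langle(\phi-t)^2\rangle_2/t^2$. Choose $t=\phi(\bar p)$ with $\bar p=\langle p^2\rangle_2^0/\langle p\rangle_2^0$. Then $(\phi-t)/t=h(p-\bar p)/\bar p$, and so

$$1-W\le\big[1-2(\langle p\rangle_2^0)^2\big]\frac{\max(Jh)}{\langle J(1+F)\rangle_2^0}.$$

The bracket is less than $0.0483$. For repulsion, the last factor is at most one. For $-\frac12\le F_0<0$ we have $Jh\le\frac32$, and Jensen's inequality gives

$$\langle J(1+F)\rangle_2^0\ge\big(1-\tfrac38\langle p\rangle_2^0\big)\big(1-\tfrac12\langle p\rangle_2^0\big)>0.485 .$$

This yields $0.95$ and $0.85$.

For general attraction, write the weight as $e^{-V}=p^4(1+F)^4(\rho h^2)^{3/2}$. By Eq. (2), $\rho h^2$ is concave in $p$, so $V''\ge4/p^2+4F_0^2h^2$. The Brascamp-Lieb inequality [17] states that $\mathrm{Var}\,\phi\le\langle\phi'^2/V''\rangle$ when $V''>0$. Since $\phi'=\phi h/p$,

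$$\mathrm{Var}\,\phi\le\Big\langle\frac{\phi^2}{4[(1+F)^2+F^2]}\Big\rangle_2\le\tfrac12\langle\phi^2\rangle_2 ,$$

which completes the proof of Eq. (14).

**Spin-dipole.** *For $-\frac12\le F_0<1$, $F_0\ne0$, undamped lines carry more than $0.3$ of the strength. These lines lie above $\sqrt{h_c}$ for attraction and below it for repulsion.*

The bands are $|n\Omega_r+\Omega_\varphi|$. For repulsion, (b) and (c) show that all of them lie at or above $\sqrt{h_c}$. For attraction, those with $n=0,-1$ lie at or below $\sqrt{h_c}$. By (a)–(c), the others lie above $4-\sqrt{h_c}$, whose square exceeds $7.5$ because $h_c<1.55$.

Put $\omega_1^2=h_c=\gamma(p_*)$, where $p_*=p_c/(2+F_0p_c)$. The bounds on $p_c$ give $p_*<\frac5{12}$ for attraction and $p_*<\frac38$ for repulsion. Define $\omega_2$ by $\omega_1\omega_2=\gamma(\frac45)$. For repulsion $\omega_2<\omega_1$, and for attraction $\omega_1^2<\omega_2^2<(7/3)^2<7.5$. The open interval between $\omega_1$ and $\omega_2$ is therefore free of bands.

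Outside this interval, $(\omega-\omega_1\omega_2/\omega)^2\ge(\omega_2-\omega_1)^2$. Equation (9) then gives

$$1-W\le\frac{\big\langle(\sqrt\gamma-\omega_1\omega_2/\sqrt\gamma)^2\big\rangle_1}{(\omega_2-\omega_1)^2}
=\frac{1-F_0^2p_*^2}{(\frac45-p_*)^2}\,E,\qquad E=\Big\langle\frac{(p-\frac45)^2}{1-F^2}\Big\rangle_1 .$$

The ideal-gas averages we need are

$$\langle q\rangle_1^0=1-\frac{256}{105\pi},\qquad
\langle(p-\tfrac45)^2\rangle_1^0<0.0838,\qquad
\Big\langle\frac{(p-\frac45)^2}{1-p^2}\Big\rangle_1^0=\frac{57}{25}-\frac{512}{75\pi}<0.1071 .$$

In both cases $\langle J\rangle_1^0\ge1+\frac32\kappa\langle q\rangle_1^0$.

For attraction this exceeds $0.832$. With Eq. (15) we get $E<0.101$, and so $1-W<0.69$.

For repulsion, $\max J/\langle J\rangle_1^0$ is at most $(1+\kappa/2)^{3/2}/(1+\frac32\kappa\langle q\rangle_1^0)$. This ratio increases with $\kappa$ and is below $1.16$ for $\kappa\le\frac25$. Hence $E<0.1243$, and again $1-W<0.69$.

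At $F_0\simeq-0.46$ the band edge is $\sqrt{h_c}\simeq1.21$. The small resonance found at $1.135$ in Ref. [4] lies below it. Our result shows that, for large $N$, a substantial part of the strength lies in sharp lines above this edge, where Landau damping is impossible.

Finally, we consider the low-frequency quadrupole response. It belongs to the band $2\Omega_\varphi-\Omega_r$, which describes the precession of the orbits.

**Quadrupole polarizability.** *As $F_0\to0$, the collisionless static polarizability $\langle u,A^{-1}u\rangle$ tends to $8/5$ times its value at $F_0=0$.*

By Eq. (8), the polarizability lies between $\|G_\perp\|^2/(1+|F_0|)$ and $\|G_\perp\|^2/(1-|F_0|)$, where $G_\perp$ is the part of $G$ orthogonal to $\ker D$. On an ideal orbit, the traceless part of $r_ir_j$ splits into three orthogonal terms.

- The first depends only on the normal to the orbital plane, and has squared norm $\frac1{24}$.
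- The second depends on the direction of the major axis, and has squared norm $x/8$, with average $\frac1{16}$.
- The third oscillates at frequency 2, and has mean squared norm $(1-x/3)/8$, with average $\frac5{48}$.

For $F_0=0$ the first two terms are conserved. For small $F_0\neq0$ only the first is conserved, because by (b) every major axis precesses. The ratio of the polarizabilities therefore tends to $(\frac1{16}+\frac5{48})/\frac5{48}=\frac85$.

The strength near $\omega=2$ accounts for exactly the ideal-gas value. Thus $3/8$ of the polarizability comes from frequencies that vanish with the coupling, although these carry only $O(F_0^2)$ of the $f$-sum rule. This confirms and quantifies the effect anticipated in Ref. [4].

## V. Conclusion

We have shown that the collisionless resonances of a large trapped Fermi gas have widths of first order in the scattering length, and we have calculated them exactly. The sum rules give centroids, and for the spin-dipole mode the centroid differs from the main line already at first order. At finite coupling, most of the monopole strength is undamped throughout the stable range, and more than 30% of the spin-dipole strength is undamped for $-\frac12\le F_0<1$. Orbital precession increases the static quadrupole polarizability by a factor $8/5$ at arbitrarily weak coupling.

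The finite-coupling bounds are not sharp, and they concern the total strength of the undamped lines rather than a single line. We have no such bound for the quadrupole mode, or for the spin-dipole mode with $F_0<-\frac12$. Collisions, pairing and finite temperature lie outside the model. Equation (13) could be tested with weakly repulsive atoms at low temperature, where pairing plays no role.

## References

[1] B. DeMarco and D. S. Jin, Science **285**, 1703 (1999).

[2] S. Giorgini, L. P. Pitaevskii, and S. Stringari, Rev. Mod. Phys. **80**, 1215 (2008).

[3] L. Vichi and S. Stringari, Phys. Rev. A **60**, 4734 (1999).

[4] G. M. Bruun, Phys. Rev. A **63**, 043408 (2001); arXiv:cond-mat/0012364.

[5] P. Capuzzi and E. S. Hernández, arXiv:cond-mat/0012378.

[6] T. Maruyama and G. F. Bertsch, Phys. Rev. A **73**, 013610 (2006).

[7] A. Recati and S. Stringari, Phys. Rev. Lett. **106**, 080402 (2011).

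[8] S. Chiacchiera, T. Lepers, D. Davesne, and M. Urban, arXiv:1107.0942; M. Babadi and E. Demler, Phys. Rev. A **86**, 063638 (2012).

[9] M. Hadžić, G. Rein, and C. Straub, arXiv:2102.11672; M. Kunze, *A Birman-Schwinger Principle in Galactic Dynamics* (Birkhäuser, Cham, 2021); M. Moreno, P. Rioseco, and H. Van Den Bosch, arXiv:2305.05749.

[10] D. M. Brink, A. Dellafiore, and M. Di Toro, Nucl. Phys. A **456**, 205 (1986); for a review see arXiv:nucl-th/0505064.

[11] G. Contopoulos, Z. Astrophys. **35**, 67 (1954).

[12] F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, J. Funct. Anal. **76**, 110 (1988).

[13] O. Bohigas, A. M. Lane, and J. Martorell, Phys. Rep. **51**, 267 (1979).

[14] *NIST Digital Library of Mathematical Functions*, Sec. 14.17.

[15] J. Raynal and J. Revai, Nuovo Cimento A **68**, 612 (1970).

[16] T. Kato, J. Phys. Soc. Jpn. **4**, 334 (1949).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
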